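\documentclass[3p, authoryear, 10pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks]{hyperref}
\usepackage{cleveref}

\newcommand{\Cc}{\mathcal C}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb E}
\newcommand{\Ee}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\HH}{\mathbf H}
\newcommand{\Nn}{\mathbb N}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\PR}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}
\title{On the optimality of testing by betting for conditional hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study hypotheses that restrict the conditional law of each observation given the past, and ask whether predictable products from a complete class of single-round e-variables form a complete class of e-processes. This was known for bounded means and for finitely many constraints. We prove it for every hypothesis, provided that the single-round class is countably generated, as are all lower semi-continuous classes and all classes depending continuously on a separable parameter. The minimal complete class then exists, and we identify it. For every analytic hypothesis, even a history-dependent one, we show that each e-process is pointwise dominated by a Borel product of e-variables. For arbitrary single-round classes the answer is negative, already with countably many continuous constraints on an interval. Finally, we prove that the e-variables for the mean of two or more i.i.d.\ observations in $[0,1]$ have no minimal complete class.
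\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
A common way to test a hypothesis sequentially is to bet against it. At each round a player chooses an \emph{e-variable}, a non-negative function with expectation at most one under the null, and multiplies their wealth by its value at the next observation. A large wealth is evidence against the null \citep{shafer2019game, ramdas2025hypothesis}. The wealth is an example of an \emph{e-process}, and in some problems, such as testing exchangeability, general e-processes succeed where all such products are powerless \citep{ramdas22testing}. One would therefore like to know when betting loses nothing, and which bets the player needs.

\citet{clerico2025optimality} answered both questions for the mean of a variable in $[0,1]$. The coin-betting e-variables $1+\lambda(x-\mu)$ form the minimal complete class for a single round, and their predictable products form the minimal complete class of e-processes for a fixed conditional mean. The single-round statement was extended to constrained hypotheses by \citet{clerico2024optimal} and \citet{larsson2025testing}. The strongest sequential result that we know of is due to \citet{clerico2026sequential}, who treats hypotheses under which the conditional mean of a finite-dimensional statistic lies in a convex set. That paper leaves open the case of infinitely many constraints. It also asks whether the following \emph{lifting principle} holds: predictable products from any single-round complete class form a complete class of e-processes for the corresponding conditional hypothesis.

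The first part of this work proves two positive results, neither of which assumes finite dimension. \Cref{thm:betting} shows that every e-process is dominated, on every path, by the wealth of a Borel betting strategy. Its only assumption is that the hypothesis is an analytic set, which covers countably many Borel constraints, possibly depending on the past. \Cref{thm:lifting} establishes the lifting principle for an \emph{arbitrary} hypothesis, whenever the single-round class is countably generated. For this it is enough that the e-variables in the class are lower semi-continuous, or that they depend continuously on a parameter in a separable metric space. The minimal complete class of e-processes then exists, and consists of the products of maximal e-variables. The sequential theorems of \citet{clerico2025optimality, clerico2026sequential} thus follow from their single-round versions.

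The second part shows that the lifting principle is false in full generality (\Cref{thm:counter}). It fails for a compact convex hypothesis defined by countably many continuous constraints, and it fails if lower semi-continuity is replaced by upper semi-continuity. We also show that \Cref{thm:betting} does not extend to co-analytic hypotheses. Lastly, we turn to the problem of describing the e-variables for i.i.d.\ observations with a given mean, raised by \citet{clerico2025optimality}. We prove that no description by a minimal complete class is possible, unless the sample space is countable (\Cref{thm:iid}).

\subsection*{Notation}
Throughout, $\X$ is a non-empty Borel subset of a Polish space, and $\PR_\X$ is the set of its Borel probability measures, with the weak topology. We write $x^t=(x_1,\dots,x_t)$, and $\F_t$ for the sigma-field on $\X^\infty$ generated by the first $t$ coordinates $X^t$. The set of \emph{histories} is the disjoint union $\X^*=\bigcup_{t\geq0}\X^t$. The empty history is $\varnothing$, and $wx$ is the history $w$ followed by $x$. A \emph{process} is a function $E:\X^*\to[0,+\infty]$, and $E_t$ is its restriction to $\X^t$.

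We write $f\succeq g$, and say that $f$ \emph{majorises} $g$, if $f\geq g$ at every point. The symbols $\vee$ and $\wedge$ denote maximum and minimum. A function $f$ is \emph{upper semi-analytic} if all the sets $\{f>r\}$ are analytic. The standard facts on analytic sets that we use are listed as (F1)--(F6) in \ref{app:facts}.

\section{Conditional hypotheses and betting strategies}\label{sec:setting}
\subsection{Sequential testing game}
A \emph{hypothesis} is a non-empty set $\Hh\subseteq\PR_\X$. An \emph{e-variable} for $\Hh$ is a Borel function $E:\X\to[0,+\infty]$ with $\E_Q[E]\leq1$ for all $Q\in\Hh$, and $\Ee_\Hh$ is the set of these functions. If every point is an atom of some $Q\in\Hh$, as happens in mean testing, all e-variables are finite.

\begin{definition}
A \emph{conditional hypothesis} is a family $\HH=(\Hh_w)_{w\in\X^*}$ of hypotheses. It is \emph{analytic} if $\{(w,Q):Q\in\Hh_w\}$ is an analytic set. We denote as $\HH^\infty$ the set of laws $P$ on $\X^\infty$ such that, for all $t\geq0$, the conditional law of $X_{t+1}$ given $X^t$ lies in $\Hh_{X^t}$ outside a $P$-null set. If $\Hh_w=\Hh$ for all $w$, we write $\Hh^\infty$.
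\end{definition}
An \emph{e-process} for $\HH^\infty$ is a Borel process $E$ with $\E_P[E_\tau]\leq1$ for all $P\in\HH^\infty$ and all finite stopping times $\tau\geq0$.

\begin{definition}
A \emph{strategy} is a Borel function $e:\X^*\times\X\to[0,+\infty]$ such that $e(w,\cdot)\in\Ee_{\Hh_w}$ for every $w$. Its \emph{wealth} is the process
$$W^e(\varnothing)=1\,,\qquad W^e(wx)=W^e(w)\,e(w,x)\,.$$
\end{definition}
In this product, and only there, we set $0\cdot\infty=\infty$, following \citet{clerico2026sequential}. Under each $P\in\HH^\infty$ the factors are almost surely finite and $W^e$ is a non-negative super-martingale. Hence $W^e$ is an e-process.

\subsection{Majorising and optimal classes}
We use the terminology of \citet{clerico2025optimality}. An \emph{e-class} is a subset of $\Ee_\Hh$. It is \emph{majorising} (or complete) if every e-variable is majorised by one of its elements. An e-variable is \emph{maximal} if no other e-variable majorises it. A majorising e-class is \emph{optimal} (or minimal complete) if all its elements are maximal. A majorising e-class must contain every maximal e-variable. So, the optimal e-class exists exactly when every e-variable has a maximal majoriser, and it is then the set of all maximal e-variables. The same terms apply to classes of e-processes.

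For an e-class $\Cc$, let $\Cc^\infty$ be the set of the processes $W^e$ such that $e(w,\cdot)\in\Cc$ for all $w$. The lifting principle asserts that $\Cc^\infty$ is majorising for $\Hh^\infty$ whenever $\Cc$ is majorising for $\Hh$.

\section{Optimality of testing by betting}\label{sec:betting}
Fix an analytic conditional hypothesis $\HH$. For an upper semi-analytic process $f$, define
$$Nf(w)=\sup_{Q\in\Hh_w}\E_Q[f(wX)]\,.$$
By (F2) and (F3), $Nf$ is upper semi-analytic. Its values on $\X^t$ depend only on $f_{t+1}$.

Dynamic programming will majorise any e-process by a process $V$ with $NV\preceq V$. As $V$ need not be Borel, its successive ratios need not define a strategy. The next lemma removes this obstacle. Separation arguments of this type are classical in the theory of analytic gambling houses \citep{dellacherie1985}.

\begin{lemma}\label{lemma:borel}
Let $V$ be an upper semi-analytic process with $V(\varnothing)\leq1$ and $NV\preceq V$. Then there is a strategy $e$ such that $W^e\succeq V$.
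\end{lemma}
\begin{proof}
We construct, level by level, a Borel process $M\succeq V$ with $M(\varnothing)=1$ and $NM\preceq M$. Suppose that a Borel function $M_t\succeq V_t$ is given. Let $\Y=\X^{t+1}\times[0,+\infty)$. For an analytic set $A\subseteq\Y$ and $v\in\X^{t+1}$, let $m_A(v)$ be the Lebesgue measure of $\{r:(v,r)\in A\}$. Let $\Phi$ be the family of analytic sets $A\subseteq\Y$ such that $Nm_A\preceq M_t$ on $\X^t$.

We check that the reflection theorem (F6) applies to $\Phi$. Let $A\subseteq\Z\times\Y$ be analytic, with sections $A_z$. Applying (F2) to the uniform law on $[0,n]$, multiplying by $n$, and taking the supremum over $n$, we see that $(z,v)\mapsto m_{A_z}(v)$ is upper semi-analytic. By (F2) and (F3), so is $(z,w)\mapsto Nm_{A_z}(w)$. The set
$$\{(z,w):Nm_{A_z}(w)>M_t(w)\}=\bigcup_{r\in\mathbb Q}\{(z,w):Nm_{A_z}(w)>r>M_t(w)\}$$
is thus analytic. Its projection on $\Z$ is $\{z:A_z\notin\Phi\}$, which is therefore analytic, as required.

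The analytic set $A=\{(v,r)\in\Y:r<V(v)\}$ has $m_A=V_{t+1}$. It belongs to $\Phi$, because $NV\preceq V\preceq M_t$ on $\X^t$. By (F6), it is contained in a Borel set $B\in\Phi$. The function $M_{t+1}=m_B$ is Borel by Tonelli's theorem, majorises $V_{t+1}$, and satisfies $NM_{t+1}\preceq M_t$. This completes the construction of $M$. Now set
$$e(w,x)=\begin{cases}M(wx)/M(w)&\text{if $0<M(w)<+\infty$;}\\+\infty&\text{if $M(w)=0<M(wx)$;}\\1&\text{otherwise.}\end{cases}$$
Since $NM\preceq M$, this is a strategy. In particular, if $M(w)=0$ then $e(w,\cdot)=1$ almost surely under each $Q\in\Hh_w$. By induction on the length of the history, $W^e\succeq M\succeq V$.\qed
\end{proof}

We also need an elementary optimal stopping bound.
\begin{lemma}\label{lemma:stop}
Let $E$ be an e-process for a set of laws that contains $P$, and let $\varepsilon>0$. Let $U_t:\X^t\to[0,+\infty)$, for $0\leq t\leq n$, be bounded Borel functions such that $U_n=0$ and, for $t<n$,
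\begin{equation}\label{eq:stop}U_t\leq E_t\vee\big(\E_P[U_{t+1}|\F_t]+\varepsilon\big)\qquad P\text{-almost surely.}\end{equation}
Then $U_0\leq1+n\varepsilon$.
\end{lemma}
\begin{proof}
The stopping time $\tau=\min\{t:U_t\leq E_t\}$ is at most $n$. By \eqref{eq:stop}, $(U_{t\wedge\tau}+t\varepsilon)_{0\leq t\leq n}$ is a sub-martingale. So, $U_0\leq\E_P[U_\tau]+n\varepsilon\leq\E_P[E_\tau]+n\varepsilon\leq1+n\varepsilon$.\qed
\end{proof}

\begin{theorem}\label{thm:betting}
Let $\HH$ be an analytic conditional hypothesis. A Borel process is an e-process for $\HH^\infty$ if, and only if, it is majorised by the wealth of a strategy.
\end{theorem}
\begin{proof}
The condition is sufficient, since wealths are e-processes. Conversely, fix an e-process $E$ and define
\begin{equation}\label{eq:V}V^0=0\,,\qquad V^{n+1}=(E\wedge n)\vee NV^n\,,\qquad V=\sup_{n\geq0}V^n\,.\end{equation}
By induction, the processes $V^n$ are bounded, upper semi-analytic, and non-decreasing in $n$. Hence $V$ is upper semi-analytic and $V\succeq E$. Monotone convergence gives $NV=\sup_nNV^n\preceq V$. By \Cref{lemma:borel}, it remains to show that $V^n(\varnothing)\leq1$ for every $n$.

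Fix $n$ and $\varepsilon>0$. By (F3), there are universally measurable maps $q_t:\X^t\to\PR_\X$, for $t\geq0$, such that $q_t(w)\in\Hh_w$ and, when $t<n$,
$$\E_{q_t(w)}[V^{n-t-1}(wX)]\geq NV^{n-t-1}(w)-\varepsilon\,.$$
By (F4), these are the conditional laws of some $P\in\HH^\infty$. For $t\leq n$, the function $V^{n-t}_t$ is universally measurable, so it agrees $P$-almost surely with a bounded non-negative Borel function $U_t$. We have $U_0=V^n(\varnothing)$, and we can take $U_n=0$. The last display and \eqref{eq:V} imply \eqref{eq:stop}. Thus $V^n(\varnothing)\leq1+n\varepsilon$ by \Cref{lemma:stop}, and $\varepsilon$ was arbitrary.\qed
\end{proof}

The theorem applies to all valid sequential tests. If a stopping time $\tau$ satisfies $P(\tau<+\infty)\leq\alpha$ for all $P\in\HH^\infty$, then $E_t=\alpha^{-1}\one{\{\tau\leq t\}}$ is an e-process. Some strategy therefore reaches the wealth $1/\alpha$ by time $\tau$, on every path where the test rejects. Multi-round e-variables are covered too, by considering processes that vanish at all times but one.

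The conclusion also holds for every hypothesis $\Hh$ with a reference probability measure, analytic or not. Indeed, such an $\Hh$ has a countable subset $\Hh_0$ that is dense in total variation. Then $\Ee_{\Hh_0}=\Ee_\Hh$ and $\Hh_0^\infty\subseteq\Hh^\infty$, so we can apply the theorem to $\Hh_0$.

Next, we identify the maximal e-processes.
\begin{proposition}\label{prop:max}
Let $\Hh$ be a hypothesis such that every e-process for $\Hh^\infty$ is majorised by the wealth of a strategy. Let $\hat\Ee$ be the set of maximal e-variables. Then $\hat\Ee^\infty$ is the set of maximal e-processes.
\end{proposition}
\begin{proof}
Let $\X_0$ be the set of points that are not an atom of any $Q\in\Hh$. Every e-variable is finite outside $\X_0$. A maximal one is infinite on $\X_0$, as its value at a single point of $\X_0$ can be raised freely.

Let $e$ play only maximal e-variables. By our assumption, $W^e$ is maximal if $W^{e'}\succeq W^e$ implies $W^{e'}=W^e$ for every strategy $e'$. We argue by induction, and suppose that both wealths equal $c$ at $w$. If $0<c<+\infty$, then $e'(w,\cdot)\succeq e(w,\cdot)$, so these two e-variables coincide. If $c=+\infty$, both wealths stay infinite. If $c=0$, then $W^{e'}(wx)=0$ for $x\notin\X_0$, and $W^e(wx)=+\infty$ for $x\in\X_0$. In each case the two wealths agree at every $wx$.

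Conversely, a maximal e-process must equal some $W^e$. If $0<W^e(w)<+\infty$, then $e(w,\cdot)$ is maximal, since otherwise we could improve $W^e$ by changing the strategy at the single history $w$. In particular, $e(\varnothing,\cdot)$ is maximal. Let $e'$ agree with $e$ at these histories, and play $e(\varnothing,\cdot)$ at all the others. Then $W^{e'}\in\hat\Ee^\infty$, and $W^{e'}\succeq W^e$ by induction. The only case to check is $W^e(w)=0<W^e(wx)$, where $e(w,x)=+\infty$, so that $x\in\X_0$ and $e'(w,x)=+\infty$. By maximality, $W^e=W^{e'}$.\qed
\end{proof}

\section{From single-round to sequential optimality}\label{sec:lifting}
We now restrict the player to a given majorising e-class. At each history the bet can be replaced with a better one from the class, and the difficulty is to do so measurably.

\subsection{Countably generated e-classes}
\begin{definition}
An e-class $\Cc$ is \emph{countably generated} if there are Borel functions $\phi_k:\X\to[0,+\infty]$, for $k\geq1$, such that every $g\in\Cc$ is the pointwise supremum of $\{\phi_k:\phi_k\preceq g\}$. An empty supremum is $0$.
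\end{definition}
This holds in each of the following cases.
\begin{itemize}\setlength{\itemsep}{0pt}
\item The elements of $\Cc$ are lower semi-continuous. Take the functions $r\one{O}$, with $r\geq0$ rational and $O$ in a countable base of $\X$.
\item $\Cc=\{g_\lambda:\lambda\in\Lambda\}$, where $\Lambda$ is a separable metric space and $\lambda\mapsto g_\lambda(x)\in[0,+\infty]$ is continuous for each $x$. Take the functions $\inf_{\lambda\in O}g_\lambda$, with $O$ non-empty in a countable base of $\Lambda$. They are Borel, since each infimum can be restricted to a countable dense subset of $O$.
\item $\X$ is countable. Take the functions $r\one{\{x\}}$, with $r\geq0$ rational.
\end{itemize}

In the next two lemmas, $\Hh$ is any hypothesis with a countably generated majorising e-class $\Cc$. For a set $K$ of indices, we write $\phi_K=\sup_{k\in K}\phi_k$. We will often use that a non-decreasing limit of e-variables is an e-variable, by monotone convergence. For instance, consider the Borel set
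\begin{equation}\label{eq:Hbar}\bar\Hh=\big\{Q\in\PR_\X\,:\,\E_Q[\phi_F]\leq1\text{ for all finite $F$ such that }\phi_F\in\Ee_\Hh\big\}\supseteq\Hh\,.\end{equation}
Each $g\in\Cc$ is a non-decreasing limit of such functions $\phi_F$, so $\Cc\subseteq\Ee_{\bar\Hh}$. As $\Cc$ is majorising, $\Ee_{\bar\Hh}=\Ee_\Hh$.

\begin{lemma}\label{lemma:greedy}
Let $f:\X\to[0,+\infty]$ be any function such that $f\one{D}\in\Ee_\Hh$ for every finite $D\subseteq\X$. Then $f$ is majorised by a maximal e-variable. In particular, the optimal e-class exists.
\end{lemma}
\begin{proof}
Call a set $K$ of indices \emph{good} if $\phi_K\vee f\one{D}\in\Ee_\Hh$ for every finite $D$, or equivalently for every countable $D$. The empty set is good, and so is the union of an increasing sequence of good sets. Start from the empty set and examine $k=1,2,\dots$ in turn, adding $k$ whenever the set stays good. We obtain a good set $K$ such that, for each $k\notin K$, there is a finite $D_k$ with $\phi_{K\cup\{k\}}\vee f\one{D_k}\notin\Ee_\Hh$. Let $D=\bigcup_{k\notin K}D_k$.

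We claim that any e-variable $E\succeq\phi_K\vee f\one{D}$ equals $\phi_K$. Take $g\in\Cc$ with $g\succeq E$. If $\phi_k\preceq g$, then $\phi_{K\cup\{k\}}\vee f\one{D}$ is majorised by $g$ and is thus an e-variable, which forces $k\in K$. Since $g$ is the supremum of these $\phi_k$, we get $E\preceq g\preceq\phi_K$, proving the claim.

For any $x$, the claim applies to $E=\phi_K\vee f\one{D\cup\{x\}}$ and gives $\phi_K(x)\geq f(x)$. Hence $\phi_K\succeq f$, and the claim now says that $\phi_K$ is maximal.\qed
\end{proof}

We cannot run this greedy procedure at every history, because the decision to add $k$ may depend on the history in a non-Borel way. Instead, we discard $k$ only after finding a finite set of indices that is incompatible with it. This incompatibility does not involve the history.

\begin{lemma}\label{lemma:select}
For every strategy $e$ there is a strategy $\hat e\succeq e$ that plays only maximal e-variables.
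\end{lemma}
\begin{proof}
For a finite set $F$ of indices, let $R_F=\{w\in\X^*:e(w,\cdot)\vee\phi_F\in\Ee_\Hh\}$. This set is co-analytic, as its complement is the projection of the Borel set $\{(w,Q)\in\X^*\times\bar\Hh:\E_Q[e(w,\cdot)\vee\phi_F]>1\}$. Say that $F$ \emph{decides} $k$ if either $k\in F$ or $\phi_{F\cup\{k\}}\notin\Ee_\Hh$.

We first show that, for every $k$ and $F$, the set $R_F$ is covered by the sets $R_{F'}$, where $F'\supseteq F$ is finite and decides $k$. Fix $w\in R_F$. By \Cref{lemma:greedy} there is a maximal e-variable $g\succeq e(w,\cdot)\vee\phi_F$. It belongs to $\Cc$, so $g=\phi_K$ with $K=\{j:\phi_j\preceq g\}\supseteq F$. If $k\in K$, take $F'=F\cup\{k\}$. Otherwise $\phi_{K\cup\{k\}}\notin\Ee_\Hh$, by maximality of $g$. Monotone convergence then gives a finite $F'$, with $F\subseteq F'\subseteq K$, such that $\phi_{F'\cup\{k\}}\notin\Ee_\Hh$. In both cases $F'$ decides $k$, and $w\in R_{F'}$ because $F'\subseteq K$.

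Now set $F_0(w)=\varnothing$, noting that $R_\varnothing=\X^*$. Suppose that $F_{k-1}$ is a Borel map from $\X^*$ to the countable collection of finite index sets, with $w\in R_{F_{k-1}(w)}$ for all $w$. On each Borel set $\{F_{k-1}=F\}$, apply Novikov's theorem (F5) to the cover above. This gives a Borel map $F_k$ such that, for all $w$,
$$F_k(w)\supseteq F_{k-1}(w)\,,\qquad F_k(w)\text{ decides }k\,,\qquad w\in R_{F_k(w)}\,.$$
Define the Borel function $\hat e(w,x)=\sup_k\phi_{F_k(w)}(x)$, and fix $w$. By monotone convergence, $e(w,\cdot)\vee\hat e(w,\cdot)$ is an e-variable. Let $g\in\Cc$ be a maximal e-variable that majorises it. If $\phi_k\preceq g$, then $\phi_{F_k(w)\cup\{k\}}\preceq g$ is an e-variable. Since $F_k(w)$ decides $k$, it follows that $k\in F_k(w)$. Therefore $g\preceq\hat e(w,\cdot)$, and so $\hat e(w,\cdot)=g\succeq e(w,\cdot)$.\qed
\end{proof}

\begin{theorem}\label{thm:lifting}
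Let $\Hh$ be an arbitrary hypothesis, and $\Cc$ a countably generated majorising e-class. Then $\Cc^\infty$ is a majorising e-process class for $\Hh^\infty$. Moreover, the optimal e-class $\hat\Ee$ exists, and $\hat\Ee^\infty$ is the optimal e-process class.
\end{theorem}
\begin{proof}
The optimal e-class exists by \Cref{lemma:greedy}, and $\hat\Ee\subseteq\Cc$. By \Cref{lemma:select} and \Cref{prop:max}, it is enough to show that each e-process $E$ for $\Hh^\infty$ is majorised by a wealth. As $\Hh$ may not be analytic, we work with the Borel hypothesis $\bar\Hh$ of \eqref{eq:Hbar}, which has the same strategies.

For any bounded upper semi-analytic $f:\X\to[0,+\infty)$, we have
\begin{equation}\label{eq:finite}\sup_{Q\in\bar\Hh}\E_Q[f]=\sup_{Q\in\Hh}\,\sup_{D\text{ finite}}\E_Q[f\one{D}]\,.\end{equation}
The left side is clearly at least the right side. Conversely, if $r$ exceeds the right side, then $f/r$ is majorised by an element of $\Ee_\Hh=\Ee_{\bar\Hh}$, by \Cref{lemma:greedy}. So the left side is at most $r$.

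Let $N$ be the operator associated with $\bar\Hh$, and define $V^n$ and $V$ by \eqref{eq:V}. As before, \Cref{lemma:borel} concludes the proof once we know that $V^n(\varnothing)\leq1$ for all $n$. Fix $n$ and $\varepsilon>0$. We build finite sets $S_t\subseteq\X^t$, starting from $S_0=\{\varnothing\}$. For $t<n$ and $w\in S_t$, use \eqref{eq:finite} to choose $Q_w\in\Hh$ and a finite set $D_w$ with
$$\E_{Q_w}\big[V^{n-t-1}(wX)\one{D_w}(X)\big]\geq NV^{n-t-1}(w)-\varepsilon\,,$$
and let $S_{t+1}=\{wx:w\in S_t,\,x\in D_w\}$. At all other histories, let $Q_w$ be one fixed element of $\Hh$. The map $w\mapsto Q_w$ is constant outside a finite set, so it is Borel and defines a law $P\in\Hh^\infty$. The Borel functions $U_t=V^{n-t}\one{S_t}$ satisfy \eqref{eq:stop}. Hence $V^n(\varnothing)\leq1+n\varepsilon$ by \Cref{lemma:stop}, and we let $\varepsilon\to0$.\qed
\end{proof}

\subsection{Finitely and infinitely many constraints}
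Coin-betting e-variables are continuous, so Theorems 2 and 3 of \citet{clerico2025optimality} follow from Theorem 1 therein. In \citet{clerico2026sequential}, the single-round majorising class consists of functions equal to $c+\lambda\cdot\Psi$ on a fixed Borel set and to $+\infty$ elsewhere, with $\Psi:\X\to\R^m$ Borel. These depend continuously on $(c,\lambda)$, so \Cref{thm:lifting} applies. The null in that paper also requires each $\Psi(X_t)$ to be integrable. This makes no difference, as our proof only uses laws whose conditional distributions take finitely many values.

The dimension of $\lambda$ plays no role here. If $\Psi$ takes values in the dual of a separable Banach space, and $\lambda$ ranges in that space, the affine e-variables are still countably generated. Their products are therefore majorising whenever they are majorising for a single round.

For a concrete case with infinitely many constraints, let $\X=\R$ and consider the one-sided sub-Gaussian hypothesis
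$$\Hh=\big\{Q\in\PR_\R\,:\,\E_Q[\exp(\lambda X-\lambda^2/2)]\leq1\,,\;\forall\lambda\geq0\big\}\,.$$
\citet[Section 4]{larsson2025testing} show that every e-variable is dominated by a mixture
$$g_\pi(x)=\int\exp(\lambda x-\lambda^2/2)\,\pi(\dd\lambda)\,,\qquad\pi\in\PR_{[0,+\infty)}\,,$$
outside a set that is null under all of $\Hh$. Such a set is empty, because for each $x$ we have $p\delta_x+(1-p)\delta_{-1}\in\Hh$ when $p>0$ is small enough. The functions $g_\pi$ are lower semi-continuous by Fatou's lemma. By \Cref{thm:lifting}, every e-process for $\Hh^\infty$ is majorised by the wealth of a strategy that plays one of these mixtures at each round.

\section{Where optimality fails}\label{sec:fail}
\subsection{Counterexamples to the lifting principle}
The assumptions of \Cref{thm:betting,thm:lifting} cannot be dropped. In the next statement all the e-variables are bounded by $2$, so infinite values play no part.

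\begin{theorem}\label{thm:counter}
Let $\X=[-1,1]$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] There is a compact convex hypothesis, defined by countably many continuous constraints, for which the optimal e-class $\hat\Ee$ exists, but $\hat\Ee^\infty$ is not majorising and no optimal e-process class exists.
\item[(b)] The same conclusions hold for an analytic hypothesis whose optimal e-class consists of upper semi-continuous functions.
\item[(c)] There is a convex co-analytic hypothesis, defined by uncountably many bounded Borel constraints, with an e-process that is not majorised by the wealth of any strategy.
\end{itemize}
\end{theorem}
The hypothesis in (a) models a symmetric variable, some of whose outcomes may be erased and recorded as $0$. A maximal e-variable equals $1+h$ away from $0$, with $h$ odd, and its value at $0$ is forced to be $1-\sup|h|$. When $h$ depends on the past, this supremum can fail to be Borel. The proof is in \ref{app:counter}.

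\subsection{The i.i.d.\ case}
We now return to mean testing. Let $\X\subseteq[0,1]$ be a Borel set that contains $0$ and $1$, and for $\mu\in(0,1)$ define
$$\hat\Hh_\mu^T=\big\{Q^{\otimes T}\,:\,Q\in\PR_\X\,,\;\E_Q[X]=\mu\big\}\,.$$
\citet{clerico2025optimality} showed that coin-betting is in general not majorising for this hypothesis, found the optimal e-class for $\X=\{0,1/2,1\}$, $\mu=1/2$ and $T=2$, and left the general case open.

\begin{theorem}\label{thm:iid}
Let $\mu\in(0,1)$ and $T\geq2$. The optimal e-class for $\hat\Hh_\mu^T$ exists if, and only if, $\X$ is countable. If $\X$ is uncountable, no majorising e-class is countably generated.
\end{theorem}
For $\X=[0,1]$, in particular, no class of continuous e-variables is majorising, and neither is any class that depends continuously on a separable parameter. The proof (\ref{app:iid}) constructs an e-variable with values in $\{0,1,2\}$ that has no maximal majoriser.

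\section{Perspectives}\label{sec:perspectives}
The process $V$ in \eqref{eq:V} is the optimal return of a leavable gambling problem \citep{dubins1965gamble}. Its measurability has been studied since \citet{strauch1967}, and the proof of \Cref{thm:betting} draws on that tradition, in particular on the use of separation theorems by \citet{dellacherie1985} and \citet{maitra1992}. In sequential testing, \citet{ramdas22testing} used the same envelope for fork-convex hypotheses with a reference measure, where domination is almost sure. Without a reference measure, \citet{bouchard2015} obtained related super-hedging results for finitely many assets, with universally measurable strategies and quasi-sure inequalities. The question studied here requires Borel strategies and domination on every path.

The closest proofs are those of \citet{clerico2025optimality, clerico2026sequential}, which also move forward in time and majorise a continuation value at each step. They reduce to laws with boundedly many atoms, and then select a finite-dimensional coefficient. We instead separate two tasks: finding some Borel strategy (\Cref{lemma:borel}), and improving it within the given class (\Cref{lemma:select}). \Cref{thm:counter} shows that each task can fail on its own. The greedy step in \Cref{lemma:greedy} extends the existence results of \citet{clerico2024optimal} for finite and countable sample spaces. Hypotheses without a single-round optimal class appear in that paper and in \citet{larsson2025testing}. In \Cref{thm:counter}(a) the single-round optimal class does exist, and the obstruction arises only at the second round.

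Two problems remain. First, countable generation is sufficient for lifting but not necessary. For the symmetric laws on $\R$, the maximal e-variables are the non-negative functions $1+h$ with $h$ odd \citep{ramdas2020admissible, larsson2025testing}. They are not countably generated, since each function $1+\one{\{a\}}-\one{\{-a\}}$, with $a>0$, needs its own generator. Yet any strategy $e$ is improved by $1+(e(w,x)-e(w,-x))/2$, so \Cref{thm:betting} and \Cref{prop:max} still give the optimal e-process class. We do not have a structural condition that is both necessary and sufficient. Second, \Cref{thm:iid} rules out an i.i.d.\ analogue of the coin-betting theorem, but it does not exclude useful descriptions of a different kind.

\begin{thebibliography}{99}
\bibitem[Bertsekas and Shreve(1978)]{bertsekas1978}
Bertsekas, D.P., Shreve, S.E., 1978. Stochastic Optimal Control: The Discrete Time Case. Academic Press.
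\bibitem[Bouchard and Nutz(2015)]{bouchard2015}
Bouchard, B., Nutz, M., 2015. Arbitrage and duality in nondominated discrete-time models. Annals of Applied Probability 25, 823--859.
\bibitem[Clerico(2024)]{clerico2024optimal}
Clerico, E., 2024. Optimal e-value testing for properly constrained hypotheses. arXiv:2412.21125.
\bibitem[Clerico(2025)]{clerico2025optimality}
Clerico, E., 2025. On the optimality of coin-betting for mean estimation. International Journal of Approximate Reasoning.
\bibitem[Clerico(2026)]{clerico2026sequential}
Clerico, E., 2026. Sequential testing of conditionally constrained hypotheses. arXiv:2606.06769.
\bibitem[Dellacherie(1985)]{dellacherie1985}
Dellacherie, C., 1985. Quelques r\'esultats sur les maisons de jeux analytiques. S\'eminaire de Probabilit\'es XIX, Lecture Notes in Mathematics 1123, 222--229.
\bibitem[Dubins and Savage(1965)]{dubins1965gamble}
Dubins, L.E., Savage, L.J., 1965. How to Gamble If You Must. McGraw-Hill.
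\bibitem[Hall and Newman(1963)]{hall1963}
Hall, M., Newman, M., 1963. Copositive and completely positive quadratic forms. Proceedings of the Cambridge Philosophical Society 59, 329--339.
\bibitem[Kechris(1995)]{kechris1995}
Kechris, A.S., 1995. Classical Descriptive Set Theory. Springer.
\bibitem[Larsson et~al.(2025)]{larsson2025testing}
Larsson, M., Ramdas, A., Ruf, J., 2025. Testing hypotheses generated by constraints. arXiv:2504.02974.
\bibitem[Maitra et~al.(1992)]{maitra1992}
Maitra, A., Purves, R., Sudderth, W., 1992. A capacitability theorem in measurable gambling theory. Transactions of the American Mathematical Society 333, 221--249.
\bibitem[Ramdas et~al.(2020)]{ramdas2020admissible}
Ramdas, A., Ruf, J., Larsson, M., Koolen, W.M., 2020. Admissible anytime-valid sequential inference must rely on nonnegative martingales. arXiv:2009.03167.
\bibitem[Ramdas et~al.(2022)]{ramdas22testing}
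Ramdas, A., Ruf, J., Larsson, M., Koolen, W.M., 2022. Testing exchangeability: fork-convexity, supermartingales and e-processes. International Journal of Approximate Reasoning 141, 83--109.
\bibitem[Ramdas and Wang(2025)]{ramdas2025hypothesis}
Ramdas, A., Wang, R., 2025. Hypothesis testing with e-values. Foundations and Trends in Statistics 1, 1--390.
\bibitem[Shafer and Vovk(2019)]{shafer2019game}
Shafer, G., Vovk, V., 2019. Game-Theoretic Foundations for Probability and Finance. Wiley.
\bibitem[Strauch(1967)]{strauch1967}
Strauch, R.E., 1967. Measurable gambling houses. Transactions of the American Mathematical Society 126, 64--72.
\end{thebibliography}

\appendix
\section{}
For the two proofs below, fix a Borel set $B\subseteq(0,1]^2$ whose projection $A\subseteq(0,1]$ on the first coordinate is not Borel. Such a set exists by Souslin's theorem \citep[Theorem 14.2]{kechris1995}.

\subsection[Proof of Theorem 3]{Proof of \Cref{thm:counter}}\label{app:counter}
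\begin{proof}
\emph{(a)} Let $\mathcal O$ be the set of odd Borel functions $h:\X\to[-1,1]$, write $\|h\|=\sup|h|$, and define
$$\Hh=\big\{Q\in\PR_\X\,:\,\E_Q[h]\leq Q(\{0\})\,,\;\forall h\in\mathcal O\big\}\,.$$
Let $(h_j)_{j\geq1}$ be uniformly dense among the continuous elements of $\mathcal O$, and let $\psi_n(x)=(1-n|x|)\vee0$. Every $Q\in\Hh$ satisfies the constraints $\E_Q[h_j-\psi_n]\leq0$, for $j,n\geq1$. Conversely, letting $n\to\infty$, these constraints give $\E_Q[h]\leq Q(\{0\})$ for all continuous $h\in\mathcal O$. Any $h\in\mathcal O$ is a limit in $L^1(Q)$ of such functions: approximate it by continuous functions bounded by $1$, in $L^1$ of the symmetrisation of $Q$, and take odd parts. So these countably many continuous constraints define $\Hh$, which is thus compact and convex. Note that $\Hh$ contains $(\delta_x+\delta_{-x})/2$ and $(\delta_x+\delta_0)/2$, for every $x$.

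We show that the optimal e-class is
$$\hat\Ee=\big\{G_h=1+h-\|h\|\one{\{0\}}\,:\,h\in\mathcal O\big\}\,.$$
Each $G_h$ is non-negative, and it is an e-variable because $\E_Q[h]\leq\|h\|Q(\{0\})$ for $Q\in\Hh$. Now let $1+f$ be any e-variable. The two-point laws above give $f(x)+f(-x)\leq0$ and $f(x)\leq s$, where $s=-f(0)\in[0,1]$. The function $g=f\vee(-s)$ then satisfies $|g|\leq s$ and $g(x)+g(-x)\leq0$. Its odd part $h(x)=(g(x)-g(-x))/2$ has $h\succeq g\succeq f$ and $\|h\|\leq s$, so $G_h\succeq1+f$. Thus $\hat\Ee$ is majorising. If $G_{h'}\succeq G_h$, then $h'\succeq h$, and so $h'=h$ since both are odd. Hence every $G_h$ is maximal.

Let $h_x(y)=\one{B}(x,y)-\one{B}(x,-y)$, so that $h_x\in\mathcal O$ and $\|h_x\|=\one{A}(x)$. Consider the strategy $e$ that plays
$$e(x,y)=\big(1+h_x(y)\big)\one{\{y\neq0\}}$$
after a history $x$ of length one, and the constant $1$ after all the others. It is Borel, and $e(x,\cdot)\preceq G_{h_x}$. Suppose that $W^{\hat e}\succeq W^e$, where $\hat e$ plays in $\hat\Ee$. The constant $1$ is maximal, so $\hat e(\varnothing,\cdot)=1$. Then $\hat e(x,\cdot)\succeq e(x,\cdot)$, which by oddness forces $\hat e(x,\cdot)=G_{h_x}$. But then $\hat e(x,0)=1-\one{A}(x)$ is not Borel, a contradiction. So $\hat\Ee^\infty$ is not majorising. By \Cref{thm:betting} and \Cref{prop:max}, it is the set of all maximal e-processes, and so no optimal e-process class exists.

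\emph{(b)} Partition $\X$ into cells, by letting $[x]=\{x\}$ if $|x|\in A$, and $[x]=\{x,-x\}$ otherwise. Define
$$\Hh=\big\{(\delta_x+\delta_y)/2\,:\,y\notin[x]\big\}\,.$$
This is analytic, as $y\notin[x]$ means that either $|y|\neq|x|$, or $y=-x$ and $|x|\in A$. For $x\in\X$ and $s\in[0,1]$, the function $G_{x,s}=1-s+2s\one{[x]}$ is an upper semi-continuous e-variable. It is maximal, since every point is an atom of some $Q\in\Hh$ with $\E_Q[G_{x,s}]=1$.

These functions are also majorising. An e-variable $E\preceq1$ is majorised by $G_{0,0}$. Otherwise, take $x$ with $E(x)>1$ and write $\max_{[x]}E=1+s$. Then $0\leq E\leq1-s$ outside $[x]$, so $E\preceq G_{x,s}$. Hence the functions $G_{x,s}$ form the optimal e-class $\hat\Ee$.

Let $e$ play $2\cdot\one{\{x\}}$ after a history $x$ of length one, and $1$ after all the others. If $\hat e$ plays in $\hat\Ee$ and $W^{\hat e}\succeq W^e$, then $\hat e(\varnothing,\cdot)=1$ and $\hat e(x,\cdot)=G_{x,1}$. For $x\in(0,1]$ we get $\hat e(x,-x)=2-2\cdot\one{A}(x)$, which is not Borel. We conclude as in (a).

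\emph{(c)} Define the convex hypothesis
$$\Hh=\big\{Q\in\PR_\X\,:\,Q(A)\leq Q(\{0\})\big\}\,.$$
It is co-analytic, because $Q\mapsto Q(A)$ is upper semi-analytic by (F2). By inner regularity, it is defined by the constraints $\E_Q[\one{K}-\one{\{0\}}]\leq0$, with $K\subseteq A$ compact. It contains $(\delta_x+\delta_0)/2$ for every $x$, and $\delta_x$ for every $x\notin A$. So all e-variables are bounded by $2$, and by $1$ outside $A$.

Let $E_2(x,y)=2\cdot\one{B}(x,-y)$, and $E_t=0$ for $t\neq2$. This is an e-process, since $\E_P[E_\tau]\leq2P(X_1\in A)\leq1$ for all $P\in\Hh^\infty$. Suppose that $W^e\succeq E$. For $x\in A$, choose $y<0$ with $(x,-y)\in B$. As $y\notin A$, we have $e(x,y)\leq1$, and therefore $e(\varnothing,x)\geq2$. For $x\notin A$, we have $e(\varnothing,x)\leq1$. So $A=\{e(\varnothing,\cdot)\geq2\}$ is Borel, a contradiction.\qed
\end{proof}

\subsection[Proof of Theorem 4]{Proof of \Cref{thm:iid}}\label{app:iid}
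We use Horn's matrix $\Gamma$ \citep[see][]{hall1963}, the $5\times5$ matrix with $\Gamma_{ij}=-1$ if $i-j\equiv\pm1\pmod 5$, and $\Gamma_{ij}=1$ otherwise. Expanding the square shows that
\begin{equation}\label{eq:horn}p^\top\Gamma p=(p_1-p_2+p_3-p_4+p_5)^2+4p_2p_5+4p_1(p_4-p_5)\,.\end{equation}
By cyclic symmetry we can always arrange that $p_5$ is the smallest coordinate, so $p^\top\Gamma p\geq0$ on $[0,+\infty)^5$. When $p_5=0$, we have the stronger bound $p^\top\Gamma p\geq4p_1p_4$. We will place one copy of $\Gamma$ over each $a\in(0,1]$, keeping its fifth coordinate only when $a\in A$. A maximal e-variable must use the slack in this stronger bound exactly when $a\notin A$.

\begin{proof}
If $\X$ is countable, every e-class on $\X^T$ is countably generated, and \Cref{lemma:greedy} gives the optimal e-class. Let $\X$ be uncountable. By the same lemma, both remaining claims follow once we find an e-variable with no maximal majoriser.

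\emph{Step 1: construction.} Fix $o\in\X\setminus\{0,1\}$. By the Borel isomorphism theorem, we can identify $\X\setminus\{0,1,o\}$ with the disjoint union of $(0,1]\times\{1,2,3,4\}$ and $B$. We denote the points of the first set as $a_i$, and say that $a_i$ has \emph{label} $a$ and \emph{type} $i$. A point $(a,b)\in B$ has label $a$ and type $5$. The points $0$, $1$ and $o$ have no label. A point with label $a$ and type $5$ exists if, and only if, $a\in A$.

Define $C(x,y)=\Gamma_{ij}$ if $x$ and $y$ have the same label and have types $i$ and $j$, and $C(x,y)=0$ otherwise. This function is Borel and symmetric. For a function $f$ on $\X^k$ and a finite positive measure $m$ on $\X$, write $f[m]=\int f\,\dd m^{\otimes k}$. Let $p^a\in[0,+\infty)^5$ collect the masses that $m$ gives to the five types with label $a$. Only countably many $p^a$ are non-zero, and Fubini's theorem gives
$$C[m]=\sum_a(p^a)^\top\Gamma p^a\geq0\,.$$
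Therefore
$$E(x^T)=1-C(x_1,x_2)\prod_{t=3}^T\one{\{x_t=o\}}$$
is an e-variable, as it is non-negative and $E[Q]=1-C[Q]\,Q(\{o\})^{T-2}$. Here $0^0=1$.

\emph{Step 2: reduction to two coordinates.} Assume that a maximal e-variable $\hat E\succeq E$ exists. Let $\Delta\geq0$ be the average of $\hat E-E$ over all permutations of the coordinates. Then
\begin{equation}\label{eq:Delta}\Delta[m]\leq C[m]\,m(\{o\})^{T-2}\end{equation}
holds for probability measures $m$ with mean $\mu$. By homogeneity, it holds whenever $\int(x-\mu)\,\dd m=0$. Any finite positive measure can be made to satisfy this condition by adding mass at $0$ or at $1$. Doing so does not change the right side of \eqref{eq:Delta}, and cannot decrease the left side. Hence \eqref{eq:Delta} holds for every finite positive measure.

Suppose that exactly $j$ coordinates of $x^T$ equal $o$. Let $m'$ be the counting measure on the set of its other coordinates. Taking $m=m'+s\delta_o$ gives $\Delta(x^T)s^j\leq C[m']s^{T-2}$ for all $s>0$. Letting $s\to0$ or $s\to\infty$, we find that $\Delta(x^T)=0$ unless $j=T-2$. The symmetric non-negative Borel function $L(x,y)=\binom T2\Delta(x,y,o,\dots,o)$ thus vanishes when $x=o$ or $y=o$, and it satisfies
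$$\Delta[m]=L[m]\,m(\{o\})^{T-2}\,.$$
Neither $L[m]$ nor $C[m]$ depends on $m(\{o\})$. So \eqref{eq:Delta} yields $L[m]\leq C[m]$ for all $m$.

\emph{Step 3: the support of $L$.} Let $m$ satisfy $C[m]=0$ and $\int C(x,y)\,m(\dd x)=0$, for some $y$. Then, for all $\varepsilon>0$,
$$2\varepsilon\int L(x,y)\,m(\dd x)\leq L[m+\varepsilon\delta_y]\leq C[m+\varepsilon\delta_y]=\varepsilon^2C(y,y)\,.$$
It follows that $L(x,y)=0$ for every atom $x$ of $m$.

Taking $m=\delta_x$ shows that $L(x,\cdot)=0$ when $x$ has no label. Now let $x$ have label $a$ and type $i$. Call $x'$ a \emph{neighbour} of $x$ if it has label $a$ and type $i\pm1$ modulo $5$. A neighbour always exists, and $C[\delta_x+\delta_{x'}]=0$. So $L(x,y)=0$ whenever some neighbour satisfies $C(x',y)=-C(x,y)$. If $y$ does not have label $a$, any neighbour works. Otherwise, let $j$ be the type of $y$. If $j=i$, again any neighbour works. If $j\equiv i\pm1$, take $x'=y$. If $j\equiv i\pm2$, take $x'$ of the type adjacent to both $i$ and $j$. Such a point exists unless $\{i,j\}=\{1,4\}$ and $a\notin A$.

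So $L$ can be non-zero only at the pairs $(a_1,a_4)$ and $(a_4,a_1)$, with $a\notin A$. In particular, the Borel function $\kappa(a)=L(a_1,a_4)$ vanishes on $A$. Taking $m=\delta_{a_1}+\delta_{a_4}$ in $L[m]\leq C[m]$ also gives $\kappa\leq2$.

\emph{Step 4: conclusion.} For any $Q\in\PR_\X$, with associated vectors $p^a$, we now have
$$\hat E[Q]=1-Q(\{o\})^{T-2}\sum_a\Big((p^a)^\top\Gamma p^a-2\kappa(a)\,p^a_1p^a_4\Big)\,.$$
Every term of the sum is non-negative by \eqref{eq:horn}, since $\kappa(a)=0$ for $a\in A$, while $p^a_5=0$ and $\kappa(a)\leq2$ for $a\notin A$. Suppose that $\kappa(a)=0$ for some $a\notin A$, and add $4$ to $\hat E$ at the single point $(a_1,a_4,o,\dots,o)$. This replaces $\kappa(a)$ with $2$ in the display, and the corresponding term stays non-negative. We obtain a larger e-variable, which contradicts the maximality of $\hat E$. Hence $A=\{\kappa=0\}$, which is impossible because $A$ is not Borel.\qed
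\end{proof}

\subsection{Standard results on analytic sets}\label{app:facts}
Below, $\Y$ and $\Z$ are standard Borel spaces. A set is \emph{analytic} if it is the image of a Borel set under a Borel map between such spaces, and \emph{co-analytic} if its complement is analytic. The first four facts are in Chapter 7 of \citet{bertsekas1978}, where they are stated for lower semi-analytic functions and infima.
\begin{itemize}
\item[(F1)] Analytic sets are universally measurable. They are stable under countable unions and intersections, and under Borel images and preimages. In particular, countable suprema of upper semi-analytic functions are upper semi-analytic.
\item[(F2)] If $f:\Z\times\Y\to[0,+\infty]$ is upper semi-analytic, so is $(z,Q)\mapsto\E_Q[f(z,\cdot)]$ on $\Z\times\PR_\Y$. If $f$ is Borel, this map is Borel (Propositions 7.48 and 7.29).
\item[(F3)] Let $D\subseteq\Z\times\Y$ be analytic, with non-empty sections $D_z$, and let $f$ be upper semi-analytic on $D$. Then $f^\star(z)=\sup_{y\in D_z}f(z,y)$ is upper semi-analytic. If $f$ is bounded and $\varepsilon>0$, there is a universally measurable map $q$ with $q(z)\in D_z$ and $f(z,q(z))\geq f^\star(z)-\varepsilon$ for all $z$ (Propositions 7.47 and 7.50).
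\item[(F4)] Given universally measurable maps $q_t:\X^t\to\PR_\X$, for $t\geq0$, there is a law on $\X^\infty$ under which $q_t(X^t)$ is the conditional law of $X_{t+1}$ given $X^t$, for every $t$ (Proposition 7.45).
\item[(F5)] \emph{Novikov's separation theorem.} If co-analytic sets $R_1,R_2,\dots$ cover $\Z$, there is a Borel map $n:\Z\to\Nn$ such that $z\in R_{n(z)}$ for all $z$ \citep[Theorem 28.5, applied to the complements]{kechris1995}.
\item[(F6)] \emph{First reflection theorem.} Let $\Phi$ be a family of subsets of $\Y$ such that $\{z:S_z\in\Phi\}$ is co-analytic, for every $\Z$ and every analytic $S\subseteq\Z\times\Y$. Then every analytic set in $\Phi$ is contained in a Borel set in $\Phi$ \citep[Theorem 35.10, in its dual form]{kechris1995}.
\end{itemize}

\end{document}
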